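\documentclass{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\def\BN{\mathbb N}
\def\R{\mathcal R}
\def\La{\Lambda}
\renewcommand{\det}{\mathrm{det}}
\def\inv{\mathrm{inv}}
\def\Ferm{\mathrm{Ferm}}
\def\Bos{\mathrm{Bos}}

\begin{document}

\title{A short proof of the quantum MacMahon Master Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{MacMahon's Master Theorem, right-quantum matrices,
boson-fermion correspondence}

\begin{abstract}
We prove the quantum MacMahon Master Theorem of Garoufalidis, L\^e and
Zeilberger by shifting a summation index, once for bosons and once for
fermions. The proof treats every $q$ directly, works over any ring, and
uses nothing about the quantum determinant beyond its definition.
\end{abstract}

\maketitle

\section{Introduction}

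\subsection{The Master Theorem and its proofs}

The purpose of this paper is to give a short proof of the quantum version
of MacMahon's Master Theorem. The classical theorem \cite{MM} concerns a
square matrix $A$ with commuting entries, and says that the traces of the
symmetric powers of $A$ have generating function $1/\det(I-tA)$.
Garoufalidis, L\^e and Zeilberger \cite{GLZ} extended it to
{\em right-quantum matrices}, by means of difference operators.

Several other proofs have appeared since. Hai and Lorenz \cite{HL} use the
exactness of the Koszul complex and characters of comodules. Konvalinka and
Pak \cite{KP} combine a bijection on words with a noncommutative formula for
the inverse of a matrix. Three further proofs treat $q=1$, and reach general
$q$ through the ``$1=q$'' principle of \cite{FH2}. These are the proof of
Foata and Han \cite{FH1}, by column operations on a noncommutative
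determinant; that of Molev and Ragoucy \cite{MR}, by symmetrizers and
antisymmetrizers in characteristic zero; and that of Han \cite{H}, by a
right-quantum matrix-tree theorem.

The proof below needs none of these tools. It shares its induction on the
size of the matrix with \cite{FH1}, which is the closest earlier work, but
the inductive step is reduced to a shift of indices and an interchange of
two finite sums. Section \ref{sec.remarks} has a more detailed comparison.

\subsection{Right-quantum matrices and their determinants}

Let $\R$ be an associative ring with $1$, and let $q$ be a central
invertible element of $\R$. A matrix $A=(a_{ij})$ of size $r$ over $\R$ is
{\em right-quantum} if, whenever $i<j$,
\begin{align}
\label{eq.col}
a_{jk}a_{ik}&=q\,a_{ik}a_{jk} &&\text{for all $k$,}\\
\label{eq.cross}
a_{ik}a_{jl}-q^{-1}a_{jk}a_{il}&=a_{jl}a_{ik}-q\,a_{il}a_{jk}
&&\text{for all $k<l$.}
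\end{align}
For $J=\{j_1<\dots<j_s\}\subset\{1,\dots,r\}$, the principal submatrix $A_J$
has {\em quantum determinant}
$$
\det_q(A_J)=\sum_{\pi\in S_s}(-q)^{-\inv(\pi)}\,
a_{j_{\pi(1)}j_1}\cdots a_{j_{\pi(s)}j_s},
$$
where $\inv(\pi)$ counts the inversions of $\pi$. The empty determinant
is $1$.

Let $P$ be the ring obtained by adjoining to $\R$ variables $x_1,\dots,x_r$
that commute with $\R$ and satisfy
\begin{equation}
\label{eq.x}
x_jx_i=q\,x_ix_j \qquad (i<j).
\end{equation}
The {\em sorted monomials} $x^m=x_1^{m_1}\cdots x_r^{m_r}$, for $m\in\BN^r$
with $\BN=\{0,1,2,\dots\}$, are a basis of $P$ over $\R$. Put
$$
X_i=\sum_{j=1}^r a_{ij}x_j,\qquad X^m=X_1^{m_1}\cdots X_r^{m_r},\qquad
|m|=m_1+\dots+m_r,
$$
and write $G(m)$ for the coefficient of $x^m$ in $X^m$.

\subsection{Statement of the theorem}

With $t$ a central variable, define two elements of $\R[[t]]$:
$$
\Bos(A)=\sum_{m\in\BN^r}t^{|m|}\,G(m),\qquad
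\Ferm(A)=\sum_{J\subset\{1,\dots,r\}}(-t)^{|J|}\,\det_q(A_J).
$$

\begin{theorem}[Garoufalidis--L\^e--Zeilberger]
\label{thm.1}
Every right-quantum matrix $A$ satisfies
$$
\Bos(A)=1/\Ferm(A).
$$
\end{theorem}

When the $a_{ij}$ are indeterminates subject to \eqref{eq.col} and
\eqref{eq.cross}, the variable $t$ only records the degree in the $a_{ij}$.
Omitting it gives the form stated in \cite[Theorem 1]{GLZ}.

\section{Proof}
\label{sec.proof}

\subsection{Some lemmas on coefficients}

Along with $P$ we use the {\em quantum exterior algebra} $\La$. It is
obtained by adjoining to $\R$ variables $\xi_1,\dots,\xi_r$ that commute
with $\R$ and satisfy
\begin{equation}
\label{eq.xi}
\xi_k^2=0,\qquad \xi_j\xi_i=-q^{-1}\xi_i\xi_j \qquad (i<j).
\end{equation}
Its sorted monomials $\xi_J=\xi_{j_1}\cdots\xi_{j_s}$, for
$J=\{j_1<\dots<j_s\}$, are a basis over $\R$. Put
$$
\Xi_j=\sum_{i=1}^r\xi_i\,a_{ij},\qquad \Xi_J=\Xi_{j_1}\cdots\Xi_{j_s}.
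$$
The first lemma is Manin's way of reading the defining relations; see
\cite{M,CFRS}.

\begin{lemma}[the relations are preserved]
\label{lem.1}
The $X_i$ satisfy \eqref{eq.x}, and the $\Xi_j$ satisfy \eqref{eq.xi}.
\end{lemma}

\begin{proof}
Let $i<j$. The coefficient of $x_k^2$ in $X_iX_j-q^{-1}X_jX_i$ and the
coefficient of $\xi_i\xi_j$ in $\Xi_k^2$ both equal
$a_{ik}a_{jk}-q^{-1}a_{jk}a_{ik}$, which is zero by \eqref{eq.col}.
For $k<l$, the coefficient of $x_kx_l$ in $X_iX_j-q^{-1}X_jX_i$ and the
coefficient of $\xi_i\xi_j$ in $\Xi_k\Xi_l+q\,\Xi_l\Xi_k$ both equal
$a_{ik}a_{jl}-q^{-1}a_{jk}a_{il}-a_{jl}a_{ik}+q\,a_{il}a_{jk}$, which is
zero by \eqref{eq.cross}.
\end{proof}

In either algebra, $[w]f$ denotes the coefficient of a sorted monomial $w$
in $f$. We allow nonzero unsorted monomials too, by setting
$[cw]f=c^{-1}[w]f$ when $c$ is a signed power of $q$. Multiplying $w$ and
$f$ by the same variable then leaves the coefficient unchanged:
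\begin{equation}
\label{eq.shift}
[x_kw]\,x_kf=[w]f \ \text{ in $P$},\qquad\quad
[w\xi_k]\,f\xi_k=[w]f \ \text{ in $\La$, provided $w\xi_k\ne0$}.
\end{equation}
Since sorting a product of distinct $\xi$'s gives one factor $-q^{-1}$ for
each inversion, the definitions read
$$
G(m)=[x^m]\,X^m,\qquad \det_q(A_J)=[\xi_J]\,\Xi_J .
$$

Let $r\ge1$, and let $A'$ be $A$ without its last row and column. For
$y\in P$ and $\eta\in\La$ define
$$
\beta(y)=\sum_{m\in\BN^r}t^{|m|}\,[x_rx^m]\,yX^m,\qquad
\varphi(\eta)=\sum_{J\subset\{1,\dots,r-1\}}(-t)^{|J|}\,
[\xi_J\xi_r]\,\Xi_J\eta .
$$
The map $\beta$ is left $\R$-linear and the map $\varphi$ is right
$\R$-linear. By \eqref{eq.shift},
\begin{equation}
\label{eq.last}
\beta(x_r)=\Bos(A),\qquad \varphi(\xi_r)=\Ferm(A').
\end{equation}

\begin{lemma}[adding a boson]
\label{lem.bos}
We have $t\beta(X_k)=q\,\beta(x_k)$ for $k<r$, and
$t\beta(X_r)=\Bos(A)-\Bos(A')$.
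\end{lemma}

\begin{proof}
Let $n$ be $m$ with its $k$th entry increased by $1$. By Lemma \ref{lem.1},
$x_kx^m=c\,x^n$ and $X_kX^m=c\,X^n$ with the same power $c$ of $q$.
If $k<r$, then \eqref{eq.shift} and $x_kx_r=q^{-1}x_rx_k$ give
$$
[x_rx^m]\,X_kX^m=[x_kx_rx^m]\,x_kX_kX^m=q\,[x_rx^n]\,x_kX^n .
$$
Multiply by $t^{|m|+1}=t^{|n|}$ and sum over $m$. On the right we get all of
$q\,\beta(x_k)$, because its terms with $n_k=0$ vanish: there $x_rx^n$ does
not contain $x_k$.

If $k=r$, then $[x_rx^m]\,X_rX^m=G(n)$. So $t\beta(X_r)$ consists of the
terms of $\Bos(A)$ with $n_r>0$, and the remaining terms make up $\Bos(A')$.
\end{proof}

\begin{lemma}[adding a fermion]
\label{lem.ferm}
We have $t\varphi(\Xi_k)=q\,\varphi(\xi_k)$ for $k<r$, and
$t\varphi(\Xi_r)=\Ferm(A')-\Ferm(A)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem.1}, $\Xi_J\Xi_k=0$ when $k\in J$. When $k\notin J$, let
$K=J\cup\{k\}$; then $\xi_J\xi_k=c\,\xi_K$ and $\Xi_J\Xi_k=c\,\Xi_K$ with
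the same signed power $c$ of $q$. If $k<r$, then \eqref{eq.shift} and
$\xi_r\xi_k=-q^{-1}\xi_k\xi_r$ give
$$
[\xi_J\xi_r]\,\Xi_J\Xi_k=[\xi_J\xi_r\xi_k]\,\Xi_J\Xi_k\xi_k
=-q\,[\xi_K\xi_r]\,\Xi_K\xi_k .
$$
Multiply by $t(-t)^{|J|}=-(-t)^{|K|}$ and sum over $J\not\ni k$. On the
right we get all of $q\,\varphi(\xi_k)$, because its terms with $k\notin K$
vanish: there $\xi_K\xi_r$ does not contain $\xi_k$.

If $k=r$, then $[\xi_J\xi_r]\,\Xi_J\Xi_r=\det_q(A_K)$. So $-t\varphi(\Xi_r)$
consists of the terms of $\Ferm(A)$ with $r\in K$, and the remaining terms
make up $\Ferm(A')$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.1}}

By the linearity of $\varphi$ and $\beta$,
\begin{equation}
\label{eq.main}
\sum_{k=1}^r\varphi(\Xi_k)\,\beta(x_k)
=\sum_{i,j=1}^r\varphi(\xi_i)\,a_{ij}\,\beta(x_j)
=\sum_{k=1}^r\varphi(\xi_k)\,\beta(X_k).
\end{equation}
Multiply by $t$. For $k<r$, Lemmas \ref{lem.bos} and \ref{lem.ferm} turn the
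$k$th term of both outer sums into $q\,\varphi(\xi_k)\beta(x_k)$, so these
terms cancel. By the same lemmas and \eqref{eq.last}, the terms with $k=r$
give
$$
\bigl(\Ferm(A')-\Ferm(A)\bigr)\,\Bos(A)
=\Ferm(A')\,\bigl(\Bos(A)-\Bos(A')\bigr),
$$
that is,
\begin{equation}
\label{eq.step}
\Ferm(A)\,\Bos(A)=\Ferm(A')\,\Bos(A').
\end{equation}
The matrix $A'$ is right-quantum, and both series equal $1$ for the matrix
of size $0$. By induction, $\Ferm(A)\,\Bos(A)=1$. Finally, $\Ferm(A)$ has
constant term $1$, so it is invertible in $\R[[t]]$, and $\Bos(A)$ is its
two-sided inverse. \qed

\section{Some remarks on the proof}
\label{sec.remarks}

The relation to earlier work is easiest to see in matrix form. Let $u$ be
the row vector with entries $\varphi(\xi_i)$, let $v$ be the column vector
with entries $\beta(x_j)$, and let $D=\mathrm{diag}(q,\dots,q,1)$. Together
with \eqref{eq.last}, Lemmas \ref{lem.ferm} and \ref{lem.bos} say that
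$$
u\,(D-tA)=\bigl(0,\dots,0,\Ferm(A)\bigr),\qquad
(D-tA)\,v=\bigl(0,\dots,0,\Bos(A')\bigr)^T ,
$$
and \eqref{eq.step} comes from the two ways of bracketing $u(D-tA)v$. For
instance, when $r=2$ we have $u=(q^{-1}ta_{21},\,1-ta_{11})$.

At $q=1$, the entries of $u$ are the cofactors of the last column of $I-tA$.
Elimination by cofactors is used in \cite{GLZ} and in \cite{FH1}, where it
rests on a Laplace expansion and a rule for exchanging columns. The
recursion \eqref{eq.step} for $q=1$ is the last step of \cite{FH1}, which
also discards terms because a letter is missing from them. A recursion of
the same kind underlies \cite{KP}, and at $q=1$ the entries of $v$ are among
the off-diagonal sums studied by Konvalinka \cite{K}. What appears to be new
here is the pair of maps $\beta,\varphi$. They let one shift of indices prove
both linear systems, and they make $q$ enter the two systems through the
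same factor, which then cancels. This is why neither a calculus of
determinants nor a reduction to $q=1$ is needed.

The same argument proves the multiparameter theorem of \cite{KP}, in the
form given in \cite{HL}. Take central units $q_{ij}$ for $i<j$. Replace $q$
by $q_{ij}$ in \eqref{eq.col}, \eqref{eq.x} and \eqref{eq.xi}, give an
inverted pair of rows $i<j$ the weight $-q_{ij}^{-1}$ in the determinant,
and replace \eqref{eq.cross} by
$$
a_{ik}a_{jl}-q_{ij}^{-1}a_{jk}a_{il}
+q_{kl}\bigl(a_{il}a_{jk}-q_{ij}^{-1}a_{jl}a_{ik}\bigr)=0 .
$$
The left side is the coefficient of $x_kx_l$ in $X_iX_j-q_{ij}^{-1}X_jX_i$,
and also that of $\xi_i\xi_j$ in $\Xi_k\Xi_l+q_{kl}\,\Xi_l\Xi_k$, so Lemma
\ref{lem.1} still holds. In both Lemma \ref{lem.bos} and Lemma
\ref{lem.ferm} the factor $q$ becomes $q_{kr}$, and the terms with $k<r$ in
\eqref{eq.main} cancel as before.

\end{document}
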